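\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\MI}{\mathcal{M}^{I(\zeta)}_{loc}}
\newcommand{\Md}{\dot{\mathcal{M}}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{\bf A short proof of the Fukushima type decomposition for
semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Ma, Sun and Wang determined which functions
locally in the domain of a quasi-regular semi-Dirichlet form admit a
Fukushima type decomposition, under an assumption on products of bounded
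functions in the domain. We give a simpler proof of their theorem, which
does not need that assumption. It rests on an elementary inequality of Kato
type that bounds quadratic variation along the paths directly by the form.

\vskip 0.3cm
\noindent\textbf{Key words and phrases.} Fukushima type decomposition,
semi-Dirichlet forms, zero quadratic variation, Kato's inequality.

\vskip 0.3cm
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 31C25;
Secondary 60J46, 60J55.

\section{Introduction}

Let $X$ be the Markov process of a Dirichlet form $(\cE,D(\cE))$ and let
$u\in D(\cE)$ be quasi-continuous. Although $u(X)$ need not be a
semimartingale, Fukushima's theorem (see \cite{Fu}, \cite[Theorem
5.2.2]{FOT} and \cite[Theorem VI.2.5]{MR}) gives
\[
u(X_t)-u(X_0)=M^{[u]}_t+N^{[u]}_t,
\]
where $M^{[u]}$ is a martingale and $N^{[u]}$ is continuous and of zero
energy. For a semi-Dirichlet form the dual semigroup need not be
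sub-Markovian, and the usual bound on the energy of $M^{[u]}$ in terms of
$\cE(u,u)$ is no longer available.

Several substitutes have been found. L.~Ma, Z.-M.~Ma and Sun \cite{MMS}
treated local forms that are locally comparable with Dirichlet forms. Oshima
\cite{Os} treated bounded functions in the domain of a regular form
satisfying his condition $(\cE.5)$. Z.-M.~Ma, Sun and Wang \cite{MSW} then
proved that $u\in D(\cE)_{loc}$ has a decomposition, necessarily unique,
exactly when its jumps satisfy a condition (S), which goes back to Kuwae
\cite{Ku10} in the symmetric case. They assume that, locally, the product of
two bounded functions in $D(\cE)$ lies in $D(\cE)$ and has controlled
energy. Under the same assumption and by the same method, Chen, L.~Ma and
Sun \cite{CMS} obtained a variant without (S) by subtracting the large
jumps.

The proof in \cite{MSW} has three stages. First, following \cite{MMS}, a
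Fukushima decomposition is built for each of a sequence of part processes.
The assumption on products enters here, through expressions such as
$\cE(u,ug)-\frac12\cE(u^2,g)$. Next, the filtrations of the part processes
are compared in order to paste the continuous martingale parts. Finally, the
purely discontinuous part is constructed separately, as a limit of
compensated sums of jumps.

In this paper we prove the theorem with a single process and a single
filtration, and without multiplying functions. Applying
$|z(x)||z(y)|\ge z(x)\cdot z(y)$ to a pair $z$ made of a function and a
cutoff, we bound the mean square increments of the function by the form
(Lemma \ref{key}). Resolvent approximation and Doob's inequality then
decompose every bounded element of $D(\cE)$, jumps included. Up to the exit
time from a localizing set, a general $u(X)$ differs from such a process by
one jump, and (S) allows that jump to be compensated. The theorem therefore
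holds for every quasi-regular semi-Dirichlet form.

Several ingredients are borrowed. Resolvent approximation is Fukushima's
method \cite{Fu}. Measuring the error by quadratic variation comes from the
theory of Dirichlet processes \cite{Fo,Be}. Lemma \ref{key} is the classical
proof of Kato's inequality for positivity preserving semigroups \cite{Si}
with the remainder kept, combined with a semigroup bound of the kind found
in \cite{AFRS}. From \cite{MSW} we take the stochastic interval $I(\zeta)$,
the proof that (S) is necessary, and the compensation of the exit jump,
which is used there to identify the quadratic variation of $N^{[u]}$.

Subsection \ref{statement} contains the setting, the theorem and the
standard facts that we quote. Subsection \ref{proof} contains the proof. An
independent proposition on $I(\zeta)$, used throughout, is proved in Section
\ref{interval}.

\section{Fukushima type decomposition}

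\subsection{Statement of the theorem and discussions}\label{statement}

We work in the setting of \cite{MSW}, with the terminology of \cite{MOR,MR}.
Thus $(\cE,D(\cE))$ is a quasi-regular semi-Dirichlet form on $L^2(E;m)$,
where $E$ is a metrizable Lusin space and $m$ is $\sigma$-finite. We write
$\|f\|=\cE_1(f,f)^{1/2}$ and fix $K$ with $|\cE_1(f,g)|\le K\|f\|\|g\|$. Let
$X$ be a properly associated $m$-tight special standard process, with
filtration $(\cF_t)$, lifetime $\zeta$, Borel transition function $(P_t)$
and resolvent $(R_\alpha)$. Put $\tau_B=\inf\{t>0:X_t\notin B\}$. Functions
vanish at the cemetery $\Delta$. When no measure is named, ``a.s.'' means
``$P_x$-a.s.\ for q.e.\ $x$''.

Let $\Theta$ be the family of sequences of quasi-open sets that increase
q.e.\ to $E$. A function $u$ is in $D(\cE)_{loc}$ if there are
$\{V_n\}\in\Theta$ and $u_n\in D(\cE)$ with $u=u_n$ $m$-a.e.\ on $V_n$. We
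take quasi-open sets to be Borel, and we always represent elements of
$D(\cE)_{loc}$ by finite, Borel, quasi-continuous versions. Put
$A^{[u]}_t=u(X_t)-u(X_0)$.

A \emph{local additive functional} (local AF) is an adapted process $Y$ with
a defining set $\Lambda$. This means that $\Lambda$ occurs a.s., that
$\theta_t\Lambda\subset\Lambda$ for all $t$, and that on $\Lambda$ the
process starts at $0$, is finite and c\`adl\`ag on $[0,\zeta)$, is constant
on $[\zeta,\infty)$, and satisfies
\[
Y_{s+t}=Y_s+Y_t\circ\theta_s\qquad (s+t<\zeta).
\]
It is an AF if this identity holds for all $s,t$. Two local AFs are
equivalent if they agree a.s.\ on $[0,\zeta)$. A PCAF is a positive
continuous AF, with values in $[0,\infty]$. For a PCAF $A$ we write
$(f\cdot A)_t=\int_0^tf(X_s)\,dA_s$.

Fix a Borel function $\phi\in L^2(E;m)$ with $0<\phi\le1$. Put $h=R_1\phi$
and $\hat h=\hat G_1\phi$, where $(\hat G_\alpha)$ is the co-resolvent. Then
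$h>0$ everywhere, and $\hat h$ is $1$-co-excessive and positive $m$-a.e. Let
$\zeta_i$ be the totally inaccessible part of $\zeta$ (see Proposition
\ref{I}), and let $I(\zeta)=\lb0,\zeta\lb\,\cup\,\lb\zeta_i\rb$. The theorem
involves three classes of local AFs.

\begin{itemize}
\item $M\in\MI$ if, for q.e.\ $x$, there are increasing stopping times $T_j$
such that $\bigcup_j\lb0,T_j\rb=I(\zeta)$ $P_x$-a.s.\ and each
$M_{\cdot\wedge T_j}$ is a square integrable $P_x$-martingale.

\item $N\in\Lc$ if, for some $\{E_n\}\in\Theta$, each
$Y=N_{\cdot\wedge\tau_{E_n}}$ is a.s.\ continuous and has zero quadratic
variation. As spelled out in \cite{CMS}, the latter means that
\begin{equation}\label{qv}
\sum_{0\le j\le t/\delta}(Y_{(j+1)\delta}-Y_{j\delta})^2\longrightarrow0
\quad\text{as }\delta\downarrow0,\qquad t>0,
\end{equation}
in $P_m$-measure.

\item $M\in\Md_{loc}$ if there are $\{V_n\},\{E_n\}\in\Theta$ and
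$M^n\in\Md^{V_n}$ such that $E_n\subset V_n$ and
$M_{\cdot\wedge\tau_{E_n}}=M^n_{\cdot\wedge\tau_{E_n}}$. Here $\Md^V$
consists of the AFs $Y$ of the part process $X^V$ such that
$E_xY_t^2<\infty$ and $E_xY_t=0$ for all $t$ and q.e.\ $x\in V$, and such
that
\[
e^V(Y)=\lim_{t\downarrow0}\frac1{2t}E_{\bar h^V\cdot m}Y_t^2
\]
exists and is finite. The weight $\bar h^V=\hat h|_V\wedge\hat G^V_1\phi$ is
$1$-co-excessive for $X^V$.
\end{itemize}

Let $(\Pi,H)$ be a L\'evy system of $X$, and let $\mu_H$ be the Revuz
measure of $H$. The jump measure is $J(dy,dx)=\Pi(x,dy)\mu_H(dx)$.

\begin{thm}\label{main}
Let $(\cE,D(\cE))$ be any quasi-regular semi-Dirichlet form and let
$u\in D(\cE)_{loc}$. The following are equivalent.

(i) There are $M^{[u]}\in\MI$ and $N^{[u]}\in\Lc$ such that a.s.
\begin{equation}\label{dec}
u(X_t)-u(X_0)=M^{[u]}_t+N^{[u]}_t,\qquad t\ge0.
\end{equation}

(ii) Condition {\rm(S)} holds: the measure
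$\mu_u(dx)=\int_E(u(x)-u(y))^2J(dy,dx)$ is smooth.

\noindent In that case the decomposition is unique up to equivalence of
local AFs, and the continuous part $M^{[u],c}$ of $M^{[u]}$ lies in
$\Md_{loc}$.
\end{thm}

\begin{rem}
This is Theorem 2.4 in the arXiv version of \cite{MSW} (Theorem 1.4 in the
journal version), with the hypothesis on products, Assumption 2.3 there,
deleted. Together with Proposition \ref{bounded} below, it also shows that
every bounded element of $D(\cE)$ satisfies (S).
\end{rem}

Besides general martingale theory \cite{DM,HWY}, we use the following
standard facts. None of them needs an extra hypothesis on the form. For (F1)
and (F2) see \cite{MOR,Fi,Ku08}; for (F3) see \cite{Fi} and
\cite[Appendix]{MMS}; for (F4) and (F5) see \cite{CJPS,Sh} and
\cite[Appendix A.3]{FOT}.

\begin{itemize}
\item[(F1)] Countably many quasi-continuous functions are continuous on the
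members of a common nest of compact sets. A convergent sequence in $D(\cE)$
has a subsequence that converges uniformly on each member of a nest.
Quasi-continuous functions that agree $m$-a.e.\ on a quasi-open set agree
q.e.\ there. For bounded $v\in D(\cE)$, the functions $kR_kv$ are
quasi-continuous and converge to $v$ in $D(\cE)$ (cf.\ \cite[Theorem
I.2.13]{MR}).

\item[(F2)] A Borel set is exceptional if and only if it is $P_m$-a.s.\
never visited, and then it is a.s.\ never visited. If $\{B_n\}$ is a nest or
belongs to $\Theta$, then $\tau_{B_n}\uparrow\zeta$ a.s. For each nest
$\{F_n\}$ there is $\{V_n\}\in\Theta$ with $V_n\subset F_n$. If $f$ is
quasi-continuous, then a.s.\ $f(X)$ is right continuous, with left limits
$f(X_{t-})$ for $0<t<\zeta$. In particular $A^{[f]}$ is a local AF.

\item[(F3)] The Revuz correspondence $A\mapsto\mu_A$ is a bijection from
equivalence classes of PCAFs onto smooth measures. For Borel $f\ge0$,
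\[
\lim_{t\downarrow0}t^{-1}E_{\hat h\cdot m}(f\cdot A)_t=\int f\hat h\,d\mu_A,
\]
and $\mu_{f\cdot A}=f\mu_A$ whenever $f\cdot A$ is a PCAF. On the members
$F_n$ of a suitable nest, $\mu_A$ has finite mass and finite energy
integral, so that $E_x(1_{F_n}\cdot A)_t<\infty$ for all $t$ and q.e.\ $x$.

\item[(F4)] For predictable $Y\ge0$, Borel $f\ge0$ vanishing on the
diagonal, and q.e.\ $x$,
\[
E_x\sum_{0<s<\zeta}Y_sf(X_{s-},X_s)
=E_x\int_0^\infty Y_s\int_Ef(X_s,y)\,\Pi(X_s,dy)\,dH_s .
\]

\item[(F5)] Let $Y$ be an AF which, under every $P_x$, is a martingale with
finite second moments and no jumps at predictable times. Then $Y^c$,
$\langle Y\rangle$ and $\langle Y^c\rangle$ have versions, common to all
$P_x$, that are continuous AFs with empty exceptional set.
\end{itemize}

\subsection{Proof of the theorem}\label{proof}

We begin with the estimate that replaces the assumption on products.

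\begin{lem}\label{key}
Let $f,w\in D(\cE)$, and suppose that $|f|\le c$ and $w=1$ on a Borel set
$F$. Then for all $t>0$,
\[
\int_F\int_F(f(y)-f(x))^2P_t(x,dy)\,m(dx)
\le4K^2te^t\big(\|f\|^2+c^2\|w\|^2\big).
\]
\end{lem}

\begin{proof}
For $g\in L^2(E;m)$ put $g_s=e^{-s}P_sg$ and $a(g)=(g-g_t,g)$. Since $P_t$
is a contraction on $L^2(E;m)$, we have $a(g)\ge0$. If $g$ is in the domain
of the generator, then
\[
\int_0^t\|g_s\|^2ds=\tfrac12\big((g,g)-(g_t,g_t)\big)
=a(g)-\tfrac12(g-g_t,g-g_t)\le a(g),
\]
and so $a(g)=\int_0^t\cE_1(g_s,g)\,ds\le K\|g\|\sqrt{t\,a(g)}$. By density,
\begin{equation}\label{a}
a(g)\le K^2t\|g\|^2,\qquad g\in D(\cE).
\end{equation}

We may assume $c>0$. For the $\mathbb R^2$-valued function $z=(f,cw)$,
\begin{align*}
&e^{-t}\int_E\int_E\big(|z(x)||z(y)|-z(x)\cdot z(y)\big)P_t(x,dy)\,m(dx)\\
&\qquad=a(f)+a(cw)-a(|z|)\le a(f)+a(cw).
\end{align*}
The integrand is nonnegative. For $x,y\in F$ we have
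\[
|z(x)|^2|z(y)|^2-(z(x)\cdot z(y))^2=c^2(f(y)-f(x))^2
\]
and $|z(x)||z(y)|+z(x)\cdot z(y)\le4c^2$. Hence the integrand is at least
$\frac14(f(y)-f(x))^2$ on $F\times F$. Now apply (\ref{a}).
\end{proof}

We next fix some notation. Let $\nu=c_0\phi\hat h\cdot m$, with $c_0$ chosen
so that $\nu$ is a probability measure. It is equivalent to $m$. Since
$\hat h$ is $1$-co-excessive,
\begin{equation}\label{law}
E_\nu f(X_s)\le c_0e^s\int f\hat h\,dm,\qquad f\ge0,\ s\ge0.
\end{equation}
Let $\cZ$ be the space of $P_\nu$-a.s.\ continuous processes for which
(\ref{qv}) holds in $P_\nu$-probability. It contains the continuous
processes of finite variation, and every $P_\nu$-local martingale in it is
constant. It is stable under stopping, which only deletes terms of the sum
and changes at most one other term.

For $f=R_\alpha g$ with $g$ bounded and Borel, put
\begin{equation}\label{dynkin}
N^{[f]}_t=\int_0^t(\alpha f-g)(X_s)\,ds,\qquad M^{[f]}=A^{[f]}-N^{[f]}.
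\end{equation}
Under every $P_x$, the AF $M^{[f]}$ is a martingale, bounded on bounded time
intervals. It does not jump at a bounded predictable time $T$. Indeed, $X_T$
is $\cF_{T-}$-measurable because $X$ is special, so the jump equals its
conditional expectation given $\cF_{T-}$, which is zero. Thus (F5) applies
to the linear combinations of the $M^{[f]}$, which we call \emph{Dynkin
martingales}.

Put $U_n=\{h>1/n\}$ and $\sigma_n=\tau_{U_n}$, so that $\{U_n\}\in\Theta$. A
sequence of stopping times $T_j$ is \emph{exhausting} if, almost surely for
the measure at hand, it increases to a limit $\ge\zeta$. By Proposition
\ref{I}, every exhausting sequence satisfies
\begin{equation}\label{cover}
I(\zeta)=\bigcup_n\lb0,\sigma_n\rb\subset\bigcup_j\lb0,T_j\rb .
\end{equation}
When we define a real-valued process or function by a limit or a signed
integral, we give it the value $0$ where the limit does not exist in
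$\mathbb R$ or the integral does not converge absolutely.

\begin{lem}\label{loc}
(i) Let $\{T_j\}$ be exhausting. If all $Y_{\cdot\wedge T_j}$ are continuous
(resp.\ local martingales, resp.\ in $\cZ$), then so are all
$Y_{\cdot\wedge\sigma_n}$.

(ii) In the definition of $\MI$ it suffices that $\{T_j\}$ be exhausting.

(iii) A local AF $N$ is in $\Lc$ if and only if each
$N_{\cdot\wedge\sigma_n}$ is a.s.\ continuous and belongs to $\cZ$.

(iv) Let $Y^k$ be local AFs and $b_k$ Borel functions. Suppose that a.s.,
for every $t<\zeta$, we have $(|b_k|\cdot H)_t<\infty$ for large $k$ and
$Y^k+b_k\cdot H$ converges uniformly on $[0,t]$. Then the limit is a local
AF.
\end{lem}

\begin{proof}
By (\ref{cover}), almost every path has $T_j\ge t\wedge\sigma_n$ for large
$j$. This gives (i). For (ii), replace $T_j$ by $T_j\wedge\sigma_j$. The
``only if'' part of (iii) follows from (i), because $P_\nu$ is finite and
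equivalent to $P_m$. For the converse take $E_n=U_n$. On $\{\sigma_n>0\}$ we
have $h(X_0)\ge1/n$, so this event has finite $P_m$-measure, and on it the
two modes of convergence coincide. For (iv), take the paths that lie in the
defining sets of $H$ and of all $Y^k$ and have the stated properties. They
form a shift-stable set, on which additivity and path regularity pass to the
limit.
\end{proof}

The next two lemmas pass from $P_\nu$ to quasi-every starting point. Both
are familiar uses of the Markov property.

\begin{lem}\label{finite}
Let $B=\sum_k\langle Y^k\rangle$, where the $Y^k$ are Dynkin martingales. If
$B$ is finite on $[0,\zeta)$ $P_\nu$-a.s., then it is finite on $[0,\zeta)$
a.s.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of paths, in a common defining set of the brackets,
on which $B$ is finite on $[0,\zeta)$. Put $D=\{x\in E:P_x(\Gamma)<1\}$.

The set $D$ is Borel. Indeed, for a Dynkin martingale $Y$ the function
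$\psi_\delta(y)=E_yY_\delta^2$ is Borel. As $\langle Y\rangle$ is
continuous, $\langle Y\rangle_t$ is the limit in $P_x$-probability, for
every $x$, of the discrete compensators
$\sum_{j<2^l}\psi_{t2^{-l}}(X_{jt2^{-l}})$ (see \cite[Chapter VII]{DM}).
Hence $x\mapsto E_x[e^{-\varepsilon B_t};t<\zeta]$ is Borel for
$\varepsilon>0$, and so is $x\mapsto P_x(B_t=\infty,\,t<\zeta)$. A point
lies in $D$ exactly when this last probability is positive for some rational
$t$.

Let $T$ be a stopping time with $X_T\in D$ on $\{T<\infty\}$. Since
$\theta_t\Gamma\subset\Gamma$ for all $t$, the strong Markov property gives
\[
E_\nu\big[P_{X_T}(\Gamma^c);\,T<\infty\big]\le P_\nu(\Gamma^c)=0,
\]
so $T=\infty$ $P_\nu$-a.s. By the optional section theorem, $D$ is
$P_\nu$-a.s.\ never visited. By (F2) it is exceptional.
\end{proof}

\begin{lem}\label{zero}
Let $\tau=\tau_V$ for a Borel set $V\subset E$. Let $Z$ be an adapted
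process such that a.s.\ $Z_0=0$ and $Z_{s+t}=Z_s+Z_t\circ\theta_s$ for
$s+t<\tau$. If $Z_{\cdot\wedge\tau}$ belongs to $\cZ$ and is a continuous
local $P_x$-martingale for q.e.\ $x$, then $Z_{\cdot\wedge\tau}=0$ a.s.
\end{lem}

\begin{proof}
Stopping when $|Z|$ reaches $j$ shows that $Z_{\cdot\wedge\tau}$ is also a
local martingale under $P_\nu$, so it vanishes $P_\nu$-a.s. It therefore
vanishes $P_y$-a.s.\ for all $y$ outside a Borel $m$-null set $D$. For
$s>0$, the function $P_s1_D$ is a quasi-continuous version of $0$, so it
vanishes q.e. By the Markov property, a.s.\ $Z$ is constant on $[s,\tau)$
for every rational $s>0$. Continuity finishes the proof.
\end{proof}

We can now treat bounded functions in the domain.

\begin{prop}\label{bounded}
If $v\in D(\cE)$ is bounded, then $A^{[v]}=M^{[v]}+N^{[v]}$ with
$M^{[v]}\in\MI$ and $N^{[v]}\in\Lc$. Moreover, $M^{[v],c}$ and
$\langle M^{[v],c}\rangle$ can be chosen to be local AFs.
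\end{prop}

\begin{proof}
By (F1), there are a subsequence $\{v_k\}$ of $\{kR_kv\}$ and a nest of
compact sets $F_n$ such that, on each $F_n$, the functions $h$ and $\hat h$
are continuous and $v_k\to v$ uniformly. Also $|v_k|\le\sup|v|$ and
$\|v_k-v\|\to0$. Put $\rho_n=n\wedge\tau_{F_n}$. We have $X_t\in F_n$ for
$t<\rho_n$, and a.s.\ $X_{\rho_n}\in\bigcup_lF_l\cup\{\Delta\}$. Hence
\begin{equation}\label{unif}
v_k(X)\to v(X)\quad\text{uniformly on each }[0,\rho_n],\quad\text{a.s.}
\end{equation}
Consider the seminorms, with values in $[0,\infty]$,
\[
q_n(Y)=\limsup_{\delta\downarrow0}\Big(E_\nu\sum_{j\ge0}
\big(Y_{(j+1)\delta\wedge\rho_n}-Y_{j\delta\wedge\rho_n}\big)^2\Big)^{1/2}.
\]

We first show that $q_n(A^{[v-v_k]})\to0$ for each $n$. Write $f=v-v_k$ and
$c=\sup_{F_n}|f|$. Choose $\lambda$ so large that
$w=(\lambda h)\wedge1\in D(\cE)$ equals $1$ on $F_n$. If
$(j+1)\delta<\rho_n$, then $j+1<n/\delta$ and both $X_{j\delta}$ and
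$X_{(j+1)\delta}$ lie in $F_n$. By (\ref{law}) and Lemma \ref{key}, the sum
of the terms with such $j$ has expectation at most
\[
\frac n\delta\cdot c_0e^n\sup_{F_n}\hat h\cdot
4K^2\delta e^\delta\big(\|f\|^2+c^2\|w\|^2\big).
\]
At most one other term is nonzero, and it is bounded by
$2c^2+2f(X_{\rho_n})^2$. So, with $c_n$ independent of $k$,
\[
q_n(A^{[f]})^2\le c_n\big(\|f\|^2+c^2\big)+2E_\nu f(X_{\rho_n})^2 .
\]
The right side tends to $0$ as $k\to\infty$, the last term by (\ref{unif})
and bounded convergence. After passing to a further subsequence,
\begin{equation}\label{rate}
q_n(A^{[v-v_k]})\le4^{-k},\qquad k\ge n.
\end{equation}

Let $M^k=M^{[v_k]}$ and $N^k=N^{[v_k]}$ be given by (\ref{dynkin}). The
paths of $N^k$ have a common Lipschitz constant, so $q_n(N^k)=0$. Since
martingale increments are orthogonal, (\ref{rate}) gives
\begin{equation}\label{cauchy}
E_\nu\langle M^{k+1}-M^k\rangle_{\rho_n}=q_n(M^{k+1}-M^k)^2
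\le4\cdot16^{-k},\qquad k\ge n.
\end{equation}
Thus $B=\sum_k4^k\langle M^{k+1}-M^k\rangle$ satisfies
$E_\nu B_{\rho_n}<\infty$ for every $n$. By Lemma \ref{finite}, the times
$T_j=\inf\{t:B_t>j\}$ are exhausting under $P_x$ for q.e.\ $x$. As $B$ is
left continuous, $B_{T_j}\le j$, and Doob's inequality gives
\[
E_x\sup_{t\le T_j}|M^{k+1}_t-M^k_t|^2\le4j\cdot4^{-k}.
\]
So $M^k$ converges uniformly on each $[0,T_j]$, both $P_x$-a.s.\ and in
$L^2(P_x)$. By Lemma \ref{loc}(ii) and (iv), $M^{[v]}=\lim_kM^k$ belongs to
$\MI$.

The same estimate holds for the continuous parts $M^{k,c}$, and
\[
\big|\langle M^{k+1,c}\rangle_t^{1/2}-\langle M^{k,c}\rangle_t^{1/2}\big|
\le2^{-k}B_t^{1/2}.
\]
Hence $\lim_kM^{k,c}$ and $\lim_k\langle M^{k,c}\rangle$ are local AFs. By
the convergence in $L^2(P_x)$, they are versions of $M^{[v],c}$ and of its
bracket.

Put $N^{[v]}=A^{[v]}-M^{[v]}$. By (\ref{unif}), a.s.\ $N^k\to N^{[v]}$
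uniformly on each $[0,\rho_j\wedge T_j]$, so $N^{[v]}$ is continuous there.
By (\ref{cauchy}), $M^k_{\cdot\wedge\rho_n}$ converges to
$M^{[v]}_{\cdot\wedge\rho_n}$ in the space of square integrable
$P_\nu$-martingales. Therefore
\[
q_n(N^{[v]})\le q_n(A^{[v-v_k]})+q_n(M^{[v]}-M^k)\longrightarrow0
\qquad(k\to\infty).
\]
By Lemma \ref{loc}(i) and (iii), $N^{[v]}\in\Lc$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $\kappa(x)=\int_E(u(y)-u(x))^2\Pi(x,dy)$ and $C=\kappa\cdot H$, so that
$\mu_u=\kappa\mu_H$. We claim that
\begin{equation}\label{S}
\text{(S) holds}\iff C\text{ is a.s.\ finite on }[0,\zeta).
\end{equation}
If $C$ is a.s.\ finite on $[0,\zeta)$, it is a PCAF, and its Revuz measure
$\mu_u$ is smooth. Conversely, let $\mu_u$ be smooth, with PCAF $A$. Then
$\kappa<\infty$ $\mu_H$-a.e., so $(\kappa\wedge j)\cdot H$ and
$(1\wedge(j/\kappa))\cdot A$ have the same Revuz measure. They coincide by
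(F3), and letting $j\to\infty$ gives $C\le A$. This proves (\ref{S}). Note
also that, by (F4), for q.e.\ $x$ and every stopping time $T$,
\begin{equation}\label{jumps}
E_xC_T=E_x\sum_{0<s\le T,\ s<\zeta}(u(X_s)-u(X_{s-}))^2 .
\end{equation}

\medskip
(a) \emph{Existence.} Assume (S). The times $S_j=\inf\{t:C_t>j\}$ are
exhausting by (\ref{S}), and $C_{S_j}\le j$ by left continuity.

Take $V_n$ and $u_n$ from the definition of $D(\cE)_{loc}$. We replace $V_n$
by $V_n\cap U_n\cap\{|u|<n\}$ and $u_n$ by
$(u_n^+\wedge n)-(u_n^-\wedge n)$. Then $|u_n|\le n$,
$\tau_n:=\tau_{V_n}\le\sigma_n$, and $g_n=u-u_n$ vanishes q.e.\ on $V_n$. By
(F2), a.s.
\[
A^{[g_n]}_{t\wedge\tau_n}=\xi_n1_{\{t\ge\tau_n\}},\qquad
\xi_n=\big(g_n(X_{\tau_n})-g_n(X_{\tau_n-})\big)1_{\{0<\tau_n<\zeta\}} .
\]
The jumps of $g_n(X)$ and $u(X)$ differ by at most $2n$, so (\ref{jumps})
gives
\[
E_x[\xi_n^2;\,\tau_n\le S_j]\le2j+8n^2 .
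\]
Put $b_n(x)=\int_E(g_n(y)-g_n(x))\Pi(x,dy)$. By (F4), up to time
$\tau_n\wedge S_j$ the integral $b_n\cdot H$ converges absolutely and is the
compensator of this single jump. Hence $A^{[g_n]}-b_n\cdot H$, stopped at
$\tau_n\wedge S_j$, is a martingale of finite variation. It is square
integrable because its only jump is. Using Proposition \ref{bounded}, define
\begin{equation}\label{pieces}
N^n=N^{[u_n]}+b_n\cdot H,\qquad
M^n=A^{[u]}-N^n=M^{[u_n]}+\big(A^{[g_n]}-b_n\cdot H\big).
\end{equation}
By Lemma \ref{loc}, $M^n_{\cdot\wedge\tau_n}$ is a local $P_x$-martingale
for q.e.\ $x$, and $N^n_{\cdot\wedge\tau_n}$ is a.s.\ continuous and belongs
to $\cZ$.

For $l>n$, Lemma \ref{zero} applied to $N^l-N^n=M^n-M^l$ shows that
$N^l=N^n$ on $[0,\tau_n]$ a.s. Set
\[
N^{[u]}=\lim_nN^n,\qquad M^{[u]}=A^{[u]}-N^{[u]}.
\]
These are local AFs by Lemma \ref{loc}(iv). They satisfy (\ref{dec}) and
agree with $N^n$ and $M^n$ on $[0,\tau_n]$. By Lemma \ref{loc}(i) and (iii),
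$N^{[u]}\in\Lc$.

Let $\{T^n_j\}_j$ be an exhausting sequence that reduces $M^{[u_n]}$ to
square integrable martingales. Each $\tau_n\wedge S_j\wedge T^n_j$ reduces
$M^{[u]}$ in the same sense, and hence so does
$\max_{n\le j}(\tau_n\wedge S_j\wedge T^n_j)$. These maxima form an
exhausting sequence, so $M^{[u]}\in\MI$.

\medskip
(b) \emph{Uniqueness.} Given two decompositions $M+N=M'+N'$, put
$Z=N-N'=M'-M$. By Lemma \ref{loc}(i) and (iii), Lemma \ref{zero} applies to
$Z$ with $V=U_n$, for every $n$. Hence $Z=0$ on $I(\zeta)$ a.s.

\medskip
(c) \emph{Necessity of} (S). Assume (i). For q.e.\ $x$, take $\{T_j\}$ as in
the definition of $\MI$. Since $N^{[u]}$ is continuous on $[0,\zeta)$, the
processes $u(X)$ and $M^{[u]}$ have the same jumps there. By (\ref{jumps}),
\[
E_xC_{t\wedge T_j}\le E_x\big(M^{[u]}_{t\wedge T_j}\big)^2<\infty .
\]
So $C$ is a.s.\ finite on $[0,\zeta)$, and (S) follows from (\ref{S}).

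\medskip
(d) \emph{The continuous part.} The last term in (\ref{pieces}) has finite
variation up to $\tau_n$, so $M^{[u],c}=M^{[u_n],c}$ on $[0,\tau_n]$. By
Proposition \ref{bounded} and Lemma \ref{loc}(iv), $M^{[u],c}$ and
$A=\langle M^{[u],c}\rangle$ can be chosen to be local AFs. Setting
$A_t=A_{\zeta-}$ for $t\ge\zeta$ makes $A$ a PCAF. Choose a nest $\{F_n\}$
for $A$ as in (F3), with $\hat h$ bounded on each $F_n$. Then choose
$\{W_n\}\in\Theta$ with $W_n\subset F_n\cap U_n$. Fix $n$ and write $W=W_n$,
$\tau=\tau_W$ and $Y=M^{[u],c}_{\cdot\wedge\tau}$. It suffices to show that
$Y\in\Md^W$.

By continuity, $Y_t=\lim_{s\uparrow t\wedge\tau}M^{[u],c}_s$ when
$t\wedge\tau>0$. This expression involves only the path strictly before
$t\wedge\tau$, and additivity passes to the limit. So $Y$ is an AF of $X^W$.
For q.e.\ $x$ it is a continuous local $P_x$-martingale with
\[
E_x\langle Y\rangle_t=E_xA_{t\wedge\tau}\le E_x(1_{F_n}\cdot A)_t<\infty .
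\]
Thus $E_xY_t=0$ and $E_xY_t^2=E_xA_{t\wedge\tau}<\infty$.

Finally, put $\gamma(t)=E_{\bar h^W\cdot m}\int_0^{t\wedge\tau}e^{-s}dA_s$.
This function is increasing, and it is subadditive because $\bar h^W$ is
$1$-co-excessive for $X^W$. Hence $\gamma(t)/t$ has a limit in $[0,\infty]$
as $t\downarrow0$. Since
$\gamma(t)\le E_{\bar h^W\cdot m}Y_t^2\le e^t\gamma(t)$, the energy $e^W(Y)$
exists. By (F3) and $\bar h^W\le\hat h$,
\[
2e^W(Y)\le\int_{F_n}\hat h\,d\mu_A<\infty .\qedhere
\]
\end{proof}

\section{Remarks on stochastic sets of interval type}\label{interval}

It remains to prove (\ref{cover}). The corresponding statement in \cite{MSW}
is obtained by local compactification. The proof below uses only (F2) and
the fact, noted after (\ref{dynkin}), that $M^{[h]}$ does not jump at
predictable times.

\begin{prop}\label{I}
Let $\zeta_i=\zeta$ on $\bigcup_n\{\sigma_n=\zeta\}$ and $\zeta_i=\infty$
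elsewhere. Under $P_\nu$, and under $P_x$ for q.e.\ $x$, the stopping time
$\zeta_i$ is the totally inaccessible part of $\zeta$, and {\rm(\ref{cover})}
holds almost surely for every exhausting sequence $\{T_j\}$.
\end{prop}

\begin{proof}
Since $\sigma_n\uparrow\zeta$, we have
$\bigcup_n\lb0,\sigma_n\rb=\lb0,\zeta\lb\,\cup\,\lb\zeta_i\rb$. On
$\{\sigma_n=\zeta<\infty\}$, the process $h(X)$ jumps at time $\zeta$ from a
value $\ge1/n$ to $0$. So $M^{[h]}$ jumps at $\zeta_i$ whenever
$\zeta_i<\infty$, and therefore $\zeta_i$ is totally inaccessible.

If $\{T_j\}$ is exhausting, then
$\lb0,\zeta\rb\setminus\bigcup_j\lb0,T_j\rb$ is a predictable subset of
$\lb\zeta\rb$, and hence the graph of a predictable time. It is therefore
almost surely disjoint from $\lb\zeta_i\rb$, which gives the inclusion in
(\ref{cover}). For $T_j=\sigma_j$, this predictable graph is
$\lb\zeta\rb\setminus\lb\zeta_i\rb$. So $\zeta_i$ is the whole totally
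inaccessible part of $\zeta$.
\end{proof}

\end{document}
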